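\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\omg}{\omega}
\newcommand{\Lmb}{\Lambda}
\newcommand{\gmm}{\gamma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title{The optimal confinement exponent for axisymmetric,\\ single-signed vorticity in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

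\begin{abstract}
We study axisymmetric Euler flows without swirl in $\bbR^d$, $d\geq3$, whose vorticity has one sign. By work of Maffei--Marchioro and Lim, the radial size of the support is at most $t^{1/(d+1)}$ and the vorticity is at most $t^{(d-2)/(d+1)}$, up to logarithms. These bounds are uniform over data with bounded radius, impulse and relative vorticity. We prove that both exponents are optimal in this class, in every dimension. We also construct one solution, initially supported in the unit cylinder, which attains both exponents as $t\to\infty$. The proof passes the impulse to larger and larger radii through a cascade of triple collisions of thin vortex rings.
\end{abstract}

\section{Introduction}

\subsection{Axisymmetric, swirl-free Euler equations}

Let $d\geq3$, and let $u=u^r(t,r,z)e^r+u^z(t,r,z)e^z$ solve
$$\rd_tu+(u\cdot\nb)u+\nb P=0,\qquad\nb\cdot u=0\qquad\text{in }\bbR^d,$$
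where $r$ is the distance to the $z$-axis. Such a flow is determined by its scalar vorticity $\omg=\rd_zu^r-\rd_ru^z$, and the equations say that the relative vorticity $\xi=r^{2-d}\omg$ is transported:
\begin{equation}\label{eq_tr}
\rd_t\xi+u\cdot\nb\xi=0.
\end{equation}
We always take $\omg\geq0$, so the impulse $\nrm{r\omg}_{L^1(\bbR^d)}$ is conserved. We write $S(t)$ for the largest value of $r$ reached by the support of $\omg$ up to time $t$.

\subsection{Main result}

Lim \cite[Theorem 1.1 and Remark 1.2]{Lim} proved that regular, compactly supported, single-signed data with bounded $\xi_0$ have global solutions, and that
\begin{equation}\label{eq_Lim}
S(t)\leq C[(1+t)\ln(e+t)]^{\frac1{d+1}},\qquad\nrm{\omg(t)}_{L^\infty}\leq C[(1+t)\ln(e+t)]^{\frac{d-2}{d+1}}.
\end{equation}
The constant depends only on $d$ and on bounds for $\nrm{r\omg_0}_{L^1}$, $\nrm{\xi_0}_{L^\infty}$ and $S(0)$. So it depends only on $d$ in the class
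$$\mathcal D:=\big\{\omg_0=r^{d-2}\xi_0:\ \xi_0\in C_c^\infty(\{0<r<1\}),\ \ 0\leq\xi_0\leq1,\ \ \nrm{r\omg_0}_{L^1(\bbR^d)}\leq1\big\}.$$
We show that neither exponent in \eqref{eq_Lim} can be lowered.

\begin{thm}\label{thm_1}
Let $d\geq3$ and $\varepsilon>0$. For every sufficiently large $T$, there is $\omg_0\in\mathcal D$ whose solution satisfies
$$S(t)\geq t^{\frac1{d+1}-\varepsilon},\qquad\nrm{\omg(t)}_{L^\infty}\geq t^{\frac{d-2}{d+1}-\varepsilon}\qquad\text{for all }t\in[T,2T].$$
Consequently, as $t\to\infty$,
$$\sup_{\omg_0\in\mathcal D}S(t)=t^{\frac1{d+1}+o(1)},\qquad\sup_{\omg_0\in\mathcal D}\nrm{\omg(t)}_{L^\infty}=t^{\frac{d-2}{d+1}+o(1)}.$$
\end{thm}

The constant in \eqref{eq_Lim} does not involve the axial length of the support, so the bound extends to data supported in a cylinder. Among these, a single solution attains the exponents.

\begin{thm}\label{thm_2}
Let $d\geq3$. There is $\xi_0\in C^\infty\cap L^1(\bbR^d)$ with $0\leq\xi_0\leq1$, supported in $\{r\leq1\}$, whose Yudovich solution satisfies
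$$\lim_{t\to\infty}\frac{\ln S(t)}{\ln t}=\frac1{d+1},\qquad\lim_{t\to\infty}\frac{\ln\nrm{\omg(t)}_{L^\infty}}{\ln t}=\frac{d-2}{d+1}.$$
\end{thm}

\begin{rmk}
The supports in Theorem \ref{thm_1} become long in $z$ as $T\to\infty$, and the support in Theorem \ref{thm_2} is unbounded in $z$. We obtain no bounds on derivatives of the data. We do not decide whether one fixed compactly supported datum can attain these exponents.
\end{rmk}

\subsection{Literature review and key ideas}

\noindent\textbf{Upper bounds.} Confinement of non-negative planar vorticity goes back to Marchioro \cite{M94} and Iftimie--Sideris--Gamblin \cite{ISG}. Cao--Fan--Wang \cite{CFW} recently removed the logarithm from the planar bound. Maffei--Marchioro \cite{MM} obtained the exponent $1/4$ for axisymmetric flows in $\bbR^3$, and \cite{Lim} covers all dimensions. For results without the sign condition or with weaker assumptions on $\xi_0$, see Lim--Jeong \cite{LJ} and Shao--Wei--Zhang \cite{SWZ}.

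\medskip
\noindent\textbf{Lower bounds.} For vorticity of both signs in $\bbR^3$, power growth was proved by Choi--Jeong \cite{CJ}, and the upper bound $t^{4/3}$ of \cite{LJ} is attained by the colliding rings of del Pino--Juneman--Musso--Wei \cite{PJMW}. For one sign, Egamberganov \cite{Eg} obtained exponential growth of $\omg$ near the axis, using unbounded $\xi_0$. We know of no earlier power lower bound under the hypotheses of \eqref{eq_Lim}.

\medskip
\noindent\textbf{Thin rings for long times.} The motion of several concentrated rings was justified, in different regimes, by Butt\`a--Cavallaro--Marchioro \cite{BCM} and D\'avila--del Pino--Musso--Wei \cite{DPMW}. We need many rings of very different sizes, for times which are arbitrary powers of the small parameter, with no vorticity leaving the cores. We combine an approximate solution of high order with an Arnold-type energy estimate. This strategy was used for viscous vortices by Gallay--\v Sver\'ak \cite{GS} and Dolce--Gallay \cite{DG}. Our proof of coercivity uses an idea of Yan--Yao \cite{YY}.

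\medskip
\noindent\textbf{The cascade.} When one thin ring overtakes another, conservation of energy and impulse returns both to their former radii. When three rings meet at once, a little impulse can go to the slowest one. We use many such collisions to move a \emph{train} of rings from radius $r$ to radius $Kr$, with two faster trains as \emph{helpers}. The helpers were brought to radius $r$ in the same way. Each helper takes part in many collisions, so the size of the trains does not increase from one generation to the next. This is why radius $R$ is reached in time $R^{d+1+o(1)}$. The cascade is very unstable. We realize it by a topological shooting argument, in the spirit of covering relations \cite{ZG}.

\medskip
\noindent Section \ref{sec_thin} reduces the motion of thin rings to a perturbed Hamiltonian system. Section \ref{sec_casc} studies encounters of two and three rings and designs the cascade. Section \ref{sec_pf} finds an Euler flow which follows this design and proves the theorems.

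\section{Thin vortex rings for any $d\geq3$}\label{sec_thin}

\subsection{The explicit form of the kernel}

We use the coordinates $x=(p,z)$ with $p=r^{d-1}/(d-1)$. Areas and barycenters refer to $dx=dp\,dz$, so the area of a patch is its circulation. With $\nb^\perp=(-\rd_2,\rd_1)$, particles move by $\dot x=\nb^\perp\psi$, where $\psi(x)=\int G(x,\bar x)\xi(\bar x)d\bar x$. One integration by parts in the formula of \cite[Section 2.1]{Lim} gives
$$G=\frac{(r\bar r)^{d/2-1}}{2\pi}F\Big(\frac{D^2}{r\bar r}\Big),\qquad F(s)=\int_0^\pi\frac{\sin^{d-1}\theta\,d\theta}{(2-2\cos\theta+s)^{d/2}},\qquad D^2=(r-\bar r)^2+(z-\bar z)^2.$$
Here $F(s)$ is the Legendre function $Q_{d/2-1}(1+s/2)$. Near $s=0$ it equals $-F_1(s)\ln s+F_2(s)$, with $F_1,F_2$ analytic and $F_1(0)=1/2$. For $s\geq1$ we have $F\asymp s|F'|\asymp s^{-d/2}$. We can also write
$$G=p\bar p\,\Gamma,\qquad\Gamma=c_d\int_0^\pi\frac{\sin^{d-1}\theta\,d\theta}{(r^2+\bar r^2-2r\bar r\cos\theta+(z-\bar z)^2)^{d/2}}.$$
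Differentiating under the integral, we get
\begin{equation}\label{eq_Gam}
|\nb^m_{r,z,\bar r,\bar z}\Gamma|\lesssim_mD^{-d-m},\qquad\text{and}\qquad\Gamma\asymp D^{-d},\quad-\frac{\rd_z\Gamma}{z-\bar z}\asymp D^{-d-2}\quad\text{if }\ \frac r{\bar r}\notin\Big[\frac12,2\Big].
\end{equation}

\begin{lem}\label{lem_wp}
Every $0\leq\xi_0\in L^1\cap L^\infty(\bbR^d)$ supported in a cylinder has a unique global Yudovich solution, and it satisfies \eqref{eq_Lim}. If such data converge weakly-$*$, with uniformly bounded norms and radii, then their flow maps converge locally uniformly.
\end{lem}

\begin{proof}
Approximate by smooth compactly supported data. By \eqref{eq_Lim}, the vorticities are bounded in $L^1\cap L^\infty$ on bounded time intervals. So the velocities are bounded in $L^2\cap L^\infty$ and uniformly log-Lipschitz. The flow maps are therefore locally precompact, and each limit gives a solution. Yudovich's $L^2$ argument \cite{Yu}, which works in any dimension, gives uniqueness. Compactness and uniqueness also give the last statement.
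\end{proof}

\subsection{Motion of thin rings for polynomial times}

Fix $c_0,C_0>0$, let $R\to\infty$, and put $\Lmb=\ln R$ and $\mu=R^{-c_0}$. Implicit constants may depend on $d,c_0,C_0$. We write $f\lessapprox g$ if $f\leq\Lmb^{O(1)}g$, and $f\ll g$ if $f=o(g)$.

Consider circulations $\gmm_i\geq R^{-C_0}$ with $\sum_i\gmm_i\leq\mu^2$. A configuration $X$ of points $X_i=(p_i,z_i)$, with radii $r_i$ and mutual distances $D_{ij}$, is \emph{admissible} if
$$1\leq r_i\leq R^{C_0},\qquad D_{ij}\geq(r_i+r_j)/\Lmb.$$
The impulse and the speed of the $i$-th ring are
\begin{equation}\label{eq_V}
I_i=\gmm_ip_i,\qquad V_i=\frac{(d-2)\gmm_i}{8\pi r_i}\ln\frac{\kappa_dr_i^d}{\gmm_i}\asymp\frac{\Lmb\gmm_i}{r_i}\asymp\frac{\Lmb I_i}{r_i^d},
\end{equation}
where the constant $\kappa_d>0$ is determined below. As a function of $I_i$, the speed is decreasing, with $-I_iV_i'\asymp V_i$. Let $E_i(I_i)$ be a primitive of $V_i$, and set
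$$H=\sum_iE_i(I_i)+\sum_{i<j}I_iI_j\Gamma(X_i,X_j),\qquad\sigma(X)=\max_i\sum_{j\neq i}I_jD_{ij}^{-d-1}\lessapprox\mu^2.$$

\begin{prop}\label{prop_thin}
For large $R$, there are disjoint smooth domains $\Omega_i(X)$ with area $\gmm_i$ and barycenter $X_i$, depending continuously on admissible $X$, with the following property. Let $\xi=\sum\xi_i$ solve \eqref{eq_tr}, where $\xi_i$ is transported from $1_{\Omega_i(X(0))}$, and let $X_i(t)$ be the barycenter of $\xi_i(t)$. Suppose that $X(t)$ is admissible on $[0,t_1]$, that $t_1\leq R^{C_0}$, and that $\int_0^{t_1}\sigma\,dt\leq\mu^{-1/2}$. Then on $[0,t_1]$ the support of $\xi_i$ is within distance $O(\mu r_i)$ of $X_i$, and
\begin{equation}\label{eq_ode}
|\dot I_i+\rd_{z_i}H|\lessapprox\mu\sigma I_i,\qquad|\dot z_i-\rd_{I_i}H|\lessapprox\mu\Big(V_i+\sum_{j\neq i}I_jD_{ij}^{-d}\Big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Coordinates in a core.} Define $\epsilon_i\leq\mu$ by $\pi\epsilon_i^2r_i^d=\gmm_i$, and write $x=X_i+\epsilon_i(r_i^{d-1}y_1,r_iy_2)$. As a function of $y$, the patch $\xi_i$ has mass $\pi$ and barycenter $0$. We work in $|y|\leq3$. There $G=r_i^{d-2}g_i$, where
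\begin{equation}\label{eq_g}
g_i(y,\bar y)=-g^1(\epsilon_iy,\epsilon_i\bar y)\ln(\epsilon_i|y-\bar y|)+g^2\Big(\epsilon_iy,\epsilon_i\bar y,\frac{y-\bar y}{|y-\bar y|}\Big).
\end{equation}
The functions $g^1,g^2$ are smooth and depend only on $d$. Moreover $g^1(0,0)=\frac1{2\pi}$, $(\rd_{y_1}+\rd_{\bar y_1})g^1(0,0)=\frac{d-2}{2\pi}$, and $g^2(0,0,\cdot)$ is constant. Let $\calG_i$ be the operator with kernel $g_i$. By symmetry,
\begin{equation}\label{eq_sym}
\int\xi_i\,\rd_a\calG_i\xi_i\,dy=\frac12\iint(\rd_{y_a}+\rd_{\bar y_a})g_i\ \xi_i(y)\xi_i(\bar y)\,dy\,d\bar y.
\end{equation}
This kernel vanishes for $a=2$, and is $\lessapprox\epsilon_i(1+|\ln|y-\bar y||)$ for $a=1$. If $\psi_i^{\rm ext}$ is the stream function of the other rings, then
\begin{equation}\label{eq_bar}
\dot X_i=\frac1\pi\int\xi_i\,\nb_x^\perp\psi_i^{\rm ext}\,dy+\Big(0,\ \frac{\epsilon_ir_i^{d-1}}\pi\int\xi_i\,\rd_1\calG_i\xi_i\,dy\Big).
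\end{equation}
In particular $|\dot r_i|\lessapprox\sigma r_i$ and $|\dot z_i|\lessapprox\mu^2r_i$. The particles move by
\begin{equation}\label{eq_y}
\dot y=r_i^{d-2}\nb^\perp(\calG_i\xi_i+\phi_i-\ell_i\cdot y),\qquad\pi\ell_i=\int\xi_i\nb(\calG_i\xi_i+\phi_i)\,dy,
\end{equation}
where $r_i^{d-2}\phi_i$ is $\frac\pi{\gmm_i}\psi_i^{\rm ext}+(\frac d2-1)\frac{\dot r_i}{r_i}y_1y_2$ minus its affine Taylor polynomial at $y=0$. The formula for $\ell_i$ says that the barycenter stays at $0$.

For a function of $X$ and possibly of other variables, write $f=\calO(\kappa)$ if $f$ and each of its derivatives are $\lessapprox\kappa$. Derivatives in $X$ are taken along vectors with $|\delta r_j|,|\delta z_j|\leq r_j$ for all $j$, and $\nb_z$ denotes those with $\delta r=0$. Since $p$ is affine in $y$, each term of $\nb_y^2(p\Gamma)$ contains a derivative of $\Gamma$. Hence \eqref{eq_Gam} gives $\phi_i=\calO(r_i^{2-d}\sigma)$.

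\medskip
\noindent\textbf{Step 2. Nearly invariant shapes.} Let $\bbD$ be the unit disk. For a small function $h(\theta)$ of mean zero, let $\Theta_h$ be the time-one map of $-\nb^\perp(\chi(|y|)\rd_\theta^{-1}h)$, where $\chi\in C_c^\infty(0,2)$ equals $1$ near $1$. It preserves area and maps $\bbD$ onto $\{|y|^2<1+2h(\theta)\}$.

We look for $Y=(h_i,\hat\ell_i)_i$ as a function of $X$, with
\begin{equation}\label{eq_Y}
Y=\calO(\mu),\qquad\nb_zY=\calO(\sigma).
\end{equation}
Put $\Theta_i=\Theta_{h_i}$ and $\Omega_i=\Theta_i(\bbD)$. Let $\calV$ and $\hat\phi_i$ be the values of $\dot X$ and $\phi_i$ that the formulas above give for $\xi_j=1_{\Omega_j}$. When $X$ moves with velocity $\dot X$, we have $\rd_t\Theta_i=\nb^\perp\Xi_i[\dot X]\circ\Theta_i$, with $\Xi_i$ linear in $\dot X$. By \eqref{eq_Y}, $\Xi_i[\calV]=\calO(\mu\sigma)$. Define
$$\Psi_i=\big(\calG_i1_{\Omega_i}+\hat\phi_i-\hat\ell_i\cdot y-r_i^{2-d}\Xi_i[\calV]\big)\circ\Theta_i,\qquad\calR_i(Y)=\Big(\Psi_i|_{\rd\bbD}-\text{its mean},\ \int_{\Omega_i}y\,dy\Big).$$
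The singular term of $\calR_i$ is $\int_\bbD g_i(\Theta_i(e^{\mathrm i\theta}),\Theta_i(e^{\mathrm i\theta}\eta))d\eta$. The map $\Theta_i$ is smooth and bi-Lipschitz. So the direction of $\Theta_i(e^{\mathrm i\theta})-\Theta_i(e^{\mathrm i\theta}\eta)$, and the logarithm of its length, have derivatives in $\theta$ and in parameters that are bounded uniformly in $\eta$. Thus $\calR$ depends smoothly on $Y$, with a finite loss of derivatives. By \eqref{eq_g}, it differs by $\calO(\mu)$, and so does its derivative in $Y$, from the same expression with $g_i=-\frac1{2\pi}\ln|y-\bar y|$ and $\hat\phi_i=\Xi_i=0$.

This planar expression vanishes at $Y=0$. Its linearization there is
$$\mathcal L(h,\ell)=\Big(\sum_{m\neq0}\frac{1-|m|}{2|m|}h_me^{\mathrm im\theta}-\ell\cdot(\cos\theta,\sin\theta),\ \int h\,(\cos\theta,\sin\theta)\,d\theta\Big),$$
where $h_m$ are the Fourier coefficients of $h$. This operator is boundedly invertible in every Sobolev space. Starting from $Y=0$, we iterate $Y\mapsto Y-\mathcal L^{-1}\calR(Y)$. If $\calR(Y)=\calO(\mu^m)$, the next residual is $\calO(\mu^{m+1})$. Also \eqref{eq_Y} persists, because up to $\calO(\sigma)$ the residual $\calR_i$ depends only on $Y_i$ and $r_i$.

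Call a quantity \emph{negligible} if it is $O(R^{-m})$, where $m$ can be made as large as we wish by taking more steps. We denote such quantities by $\nu$, and stop after a large fixed number of steps. We compose $\Theta_i$ with a negligible translation, so that $\Omega_i$ has barycenter exactly $0$. This defines $\Omega_i(X)$. We also change $\Psi_i$ by a constant and a negligible smooth function, so that it vanishes on $\rd\bbD$. Let $\Psi^0$ be the planar stream function of $1_\bbD$ which vanishes on $\rd\bbD$. On $|\eta|\leq2$, by \eqref{eq_g} and \eqref{eq_Y}, the gradients of $\Psi_i-\Psi^0$ and $\rd_t\Psi_i$ are $\lessapprox\mu$ and $\lessapprox\mu\sigma$ respectively. Therefore
\begin{equation}\label{eq_Psi}
|\Psi_i-\Psi^0|\lessapprox\mu\big||\eta|^2-1\big|,\qquad|\rd_t\Psi_i|\lessapprox\mu\sigma\big||\eta|^2-1\big|.
\end{equation}

\medskip
\noindent\textbf{Step 3. The energy.} For the true solution, put
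$$\zeta_i=\xi_i\circ\Theta_i,\qquad w_i=\zeta_i-1_\bbD,\qquad\mathsf w=\max_i\nrm{w_i}_{L^1},\qquad J_i=\int|\eta|^2w_i=\int\big||\eta|^2-1\big||w_i|\gtrsim\nrm{w_i}_{L^1}^2.$$
Assume for now that every $\zeta_i$ is supported in $|\eta|\leq2$. Let $\tilde\calG_i$ have the kernel $g_i(\Theta_i\eta,\Theta_i\bar\eta)$. By \eqref{eq_y}, $\zeta_i$ is transported by
\begin{equation}\label{eq_eta}
r_i^{d-2}\nb^\perp\big(\Psi_i+\tilde\calG_iw_i+e_i-(\ell_i-\hat\ell_i)\cdot\Theta_i\big),\qquad e_i=\big(\phi_i-\hat\phi_i-r_i^{2-d}\Xi_i[\dot X-\calV]\big)\circ\Theta_i+\nu.
\end{equation}
Each $w_j$ has integral zero, so integrating it against an interaction between two different rings gains a factor $\epsilon_j\leq\mu$. Hence the radial and axial components of $(\dot X-\calV)_j$ are $\lessapprox\mu\sigma\mathsf wr_j$ and $\lessapprox\mu\mathsf wr_j$, and
\begin{equation}\label{eq_e}
r_i^{d-2}\nrm{\nb e_i}_{L^\infty}\lessapprox\mu\sigma\mathsf w+\nu.
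\end{equation}
We drop the index $i$ and define
$$\mathcal E=-\int\Psi w-\frac12\int w\,\tilde\calG w.$$
Its planar counterpart is $\mathcal E^0=\frac1{4\pi}\iint\ln|\eta-\bar\eta|\,(\zeta\otimes\zeta-1_\bbD\otimes1_\bbD)$. Since $-\ln s+s^2/32$ decreases on $(0,4]$, the Riesz rearrangement inequality gives, as in \cite{YY},
$$64\pi\,\mathcal E^0\geq\pi J-\Big|\int\eta\,w\Big|^2.$$
The barycenter condition is $\int\Theta w=0$, so $|\int\eta w|\lessapprox\mu\nrm w_{L^1}$. Also $\iint|\ln|\eta-\bar\eta||\,|w\otimes w|\lessapprox\nrm w_{L^1}^2+\nu$, and constants in the kernel do not contribute to $\mathcal E$. So \eqref{eq_g} and \eqref{eq_Psi} give $|\mathcal E-\mathcal E^0|\lessapprox\mu J+\nu$. We conclude that
\begin{equation}\label{eq_coer}
J\lesssim\mathcal E+\nu.
\end{equation}

Next, with $f=\Psi+\tilde\calG w$, equation \eqref{eq_eta} gives
$$\dot{\mathcal E}=-\int w\,\rd_t\Psi-\frac12\int w\,(\rd_t\tilde\calG)w-r^{d-2}\int\zeta\,\nb^\perp e\cdot\nb f+r^{d-2}\int\zeta\,\nb^\perp\big((\ell-\hat\ell)\cdot\Theta\big)\cdot\nb f.$$
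The first two terms are $\lessapprox\mu\sigma J+\nu$, by \eqref{eq_Psi} and \eqref{eq_g}. Since $\int_\bbD\nb^\perp e\cdot\nb\Psi=0$, the third is $\lesssim r^{d-2}\nrm{\nb e}_{L^\infty}\nrm w_{L^1}$, and \eqref{eq_e} applies. The fourth equals $r^{d-2}(l_1m_2-l_2m_1)$, where $l=\ell-\hat\ell$ and $m=\int\xi\,\nb(f\circ\Theta^{-1})dy$. We have $\int_\Omega\nb(\Psi\circ\Theta^{-1})=0$, and $\int_\Omega\nb\Xi=0$ because the barycenter of $\Omega$ is always $0$. Using these identities, both $\pi l$ and $m$ equal
$$\int\xi\,\nb\calG\xi-\int_\Omega\nb\calG1_\Omega$$
up to errors $\lessapprox r^{2-d}\sigma\mathsf w+\nu$. By \eqref{eq_sym}, the first component of this vector is $\lessapprox\mu\mathsf w$ and the second is zero. So the fourth term is $\lessapprox\mu\sigma\mathsf w^2+\nu$. Altogether,
$$|\dot{\mathcal E}_i|\lessapprox\mu\sigma\max_jJ_j+\nu.$$

\medskip
\noindent\textbf{Step 4. Conclusion.} We have $\mathcal E_i(0)=0$, $\int\mu\sigma\,dt\leq\mu^{1/2}$ and $t_1\leq R^{C_0}$. By \eqref{eq_coer} and Gr\"onwall's inequality, $\mathsf w$ is negligible. So is $\nrm{\nb\tilde\calG_iw_i}_{L^\infty}\lesssim\mathsf w^{1/2}$. By \eqref{eq_Psi} and \eqref{eq_eta}, $\Psi_i$ then changes by $o(1)$ along each particle path. Thus $\zeta_i$ is supported in $|\eta|\leq3/2$, which justifies the assumption of Step 3 by continuity.

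Finally, we use \eqref{eq_bar}. Replacing the cores by points in the first term causes the interaction errors in \eqref{eq_ode}. By \eqref{eq_g} and \eqref{eq_sym}, the second term has axial component $\frac{(d-2)\gmm_i}{4\pi r_i}(\ln\frac1{\epsilon_i}+c)$, with $c=c(d)$, up to a relative error $\lessapprox\mu$. This determines $\kappa_d$ and proves \eqref{eq_ode}.
\end{proof}

\section{A cascade of collisions for any $d\geq3$}\label{sec_casc}

\subsection{Transport of rings to a large radius}

Fix an integer $n\geq1$, let $R\to\infty$, and put
\begin{equation}\label{eq_par}
\begin{gathered}
K=R^{1/n},\qquad L=K^{C_1},\qquad\mu=L^{-60},\qquad\delta=L^{-50},\qquad\rho=L^{30}R,\\
\tau_1=L^{161}R^{d+1},\qquad\tau_2=L^{10}\tau_1,\qquad\tau_3=L^{20}\tau_1,\qquad T_R=(2n+2)\tau_3.
\end{gathered}
\end{equation}
In expressions $K^{\pm C}$, the exponent $C$ may change from line to line, but it \emph{depends only on $d$, and not on $n$ or $C_1$}. Other constants may depend on $n$ and $C_1$. They, and all fixed powers of $\Lmb$, are smaller than $K$ for large $R$. We choose $C_1=C_1(d)$ larger than all the exponents $C$ below, so that $K^C\ll L$.

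\begin{prop}\label{prop_main}
For large $R$, there is a compact patch in $\{1\leq r\leq\Lmb/2\}$, of area at most $\mu^2$, which contains a non-empty open set whose particles lie in $\{r\geq R\}$ for all $t\in[T_R,2T_R]$.
\end{prop}

The proof is given in Section \ref{sec_pf}, after the lemmas and the construction below.

\subsection{Some technical lemmas}

In this subsection we consider a group of at most three rings with radii in $[1,R\Lmb]$. We let $H$ be the Hamiltonian of this group alone, and $V_{\max}$ its largest speed. The statements apply as long as
\begin{equation}\label{eq_grp}
\int\frac{|\dot I_i+\rd_{z_i}H|}{I_i}\,dt\leq\delta,\qquad|\dot z_i-\rd_{I_i}H|\leq\delta V_{\max}.
\end{equation}
Let $U_{ij}=I_iI_j\Gamma(X_i,X_j)$. Then $u_{j\to i}:=\rd_{I_i}U_{ij}=I_j(\Gamma+\frac{r_i}{d-1}\rd_{r_i}\Gamma)$ is the axial velocity which ring $j$ induces on ring $i$.

Fix a pair $i,j$ and a base time $t_*$, and regard $U=U_{ij}$ as a function of $I_i$, $I_j$ and $z=z_i-z_j$. The impulse passed from $j$ to $i$ is $P(t)=-\int_{t_*}^t\rd_zU$. Put
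$$\tilde I_i=I_i(t_*)+P,\qquad\tilde I_j=I_j(t_*)-P,\qquad\tilde U=U(\tilde I_i,\tilde I_j,z),\qquad h=E_i(\tilde I_i)+E_j(\tilde I_j)+\tilde U.$$
Let $w=(\rd_{I_i}-\rd_{I_j})(E_i+E_j+U)$, and let $\tilde w$ be its value at $\tilde I_i,\tilde I_j$. Set
$$a=|I_i/\tilde I_i-1|+|I_j/\tilde I_j-1|,\qquad b=\dot z-w.$$
These measure only the effect of the third ring and of the errors in \eqref{eq_grp}. From $\dot h=(w+b)\rd_z\tilde U-\tilde w\,\rd_zU$ and \eqref{eq_Gam}, we get for small $a$
\begin{equation}\label{eq_h}
\dot h=b\,\rd_z\tilde U+O\big(a\max(V_i,V_j)I_iI_jD_{ij}^{-d-1}\big)\qquad\text{if }D_{ij}\gtrsim r_i+r_j.
\end{equation}
If the pair is merely admissible and $a\lesssim\delta$, the same holds with an extra factor $\Lmb^{O(1)}$.

The first lemma says that an overtaking leaves almost no trace.

\begin{lem}\label{lem_two}
Suppose that two rings satisfy $z_2-z_1=\rho$ and $V_1>V_2$ at time $t_*$, and that at this time either
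\begin{itemize}
\item[(i)] $r_1/r_2$ and $V_1/V_2$ both lie outside $[1/3,3]$, or
\item[(ii)] $\gmm_1=\gmm_2$ and $K^{-C}\leq r_2/r_1-1\leq1$.
\end{itemize}
Then, until $z_1-z_2=\rho$, the radii change by factors $1+o(1)$, and
$$D_{12}\gtrsim\Lmb^{-1/2}(r_1+r_2),\qquad|\dot z_1|+|\dot z_2|\lesssim V_1,\qquad\dot z_1-\dot z_2\geq K^{-C}V_1.$$
When $z_1-z_2=\rho$, each $I_i$ equals $(1+O(K^C\delta))I_i(t_*)$.
\end{lem}

\begin{proof}
Here $a\lesssim\delta$ and $|b|\lesssim\delta V_1$. Let $r=\max(r_1,r_2)$. In both cases we argue by continuity, assuming slightly weaker forms of the asserted bounds.

\textbf{Case (i).} By \eqref{eq_V}, the induced velocities are $O(V_1/\Lmb)$. So $\dot z_1-\dot z_2\asymp V_1$, and the variation of $\ln I_i$ is $\lesssim I_jr^{-d}/V_1+\delta\lesssim1/\Lmb$. The variation of $h$, by \eqref{eq_h}, and the values of $\tilde U$ at both ends are $\lesssim\delta I_1I_2r^{-d}\lesssim\delta V_1\min(I_1,I_2)$. At the final time this gives $|P|\lesssim\delta\min(I_1,I_2)$.

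\textbf{Case (ii).} Write $\gmm=\gmm_1$, $V=V_1$, $I=I_1$, $g=r_2/r_1-1$, and $s=D_{12}^2/(r_1r_2)\gtrsim g^2$. By \eqref{eq_h},
\begin{equation}\label{eq_ii}
U=\int_0^{-P}\big[V_1(I_1(t_*)-q)-V_2(I_2(t_*)+q)\big]dq+O(K^C\delta VI).
\end{equation}
Since $U>0$, we get $P\leq K^C\delta I$, and so $g\geq(1-o(1))g(t_*)$. Now $U\asymp VIF(s)/\Lmb$, and for $q\geq0$ the integrand is comparable to $V(g(t_*)+q/I)$. Hence
$$F(s)\lesssim\Lmb g^2,\qquad(P/I)^2\lesssim F(s)/\Lmb+K^C\delta.$$
The first bound gives $s\gtrsim1/\Lmb$. The second then gives $P=o(I)$.

It remains to show that the induced velocities are $o(V_1-V_2)$, where $V_1-V_2\asymp\frac\gmm r\Lmb g\gtrsim\frac\gmm r\sqrt{\Lmb F(s)}$. They are $\lesssim\frac\gmm rF(s)$ for $s\geq1$, and $\lesssim\frac\gmm rs^{-1/2}$ for $s\leq1$. This suffices if $s\geq\Lmb^{-1/2}$. Otherwise $\Lmb g^2\gtrsim\ln\Lmb$, so $s^{-1/2}\lesssim1/g\ll\Lmb g$. Finally, at the end of the passage \eqref{eq_ii} gives $|P|\leq K^C\delta I$.
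\end{proof}

The second lemma says that a triple collision can transfer impulse in either direction.

\begin{lem}\label{lem_three}
Let three rings $\sA,\sB,\sT$ satisfy \eqref{eq_grp} on $[t^-,t^+]$. Suppose that at time $t^-$
$$r_\sB\ll r_\sA\ll r_\sT\leq K^Cr_\sB,\qquad V_\sT\ll V_\sB\ll V_\sA\leq K^CV_\sT.$$
(a) The radii change by factors $1+o(1)$, $\dot z_\sA=(1+o(1))V_\sA$, and $|\dot z_\sB|+|\dot z_\sT|\ll V_\sA$. Also $\int I_jD_{ij}^{-d-1}dt\lesssim1$ for each pair.

\noindent(b) Suppose that $z_\sA(t_0)=z_\sB(t_0)$ at an interior time with $|t_0-t^\pm|\geq2\rho/V_\sB$, and that the phase
$$\vartheta:=\frac{z_\sT-z_\sB}{r_\sT}(t_0)$$
lies in $[-1,1]$. Then the rings are at axial distances at least $\rho$ whenever $|t-t_0|\geq2\rho/V_\sB$. The increments over $[t^-,t^+]$ satisfy
\begin{equation}\label{eq_cons}
\Big|\sum\Delta I_i\Big|\leq K^C\delta I_\sT,\qquad\Big|\sum\Delta E_i\Big|\leq K^C\delta V_\sT I_\sT.
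\end{equation}
If $\vartheta=\pm1$, then $\mp\Delta I_\sT\gtrsim\Lmb^{-2}(r_\sB/r_\sT)^{d+1}I_\sT$.
\end{lem}

\begin{proof}
(a) As long as the radii change by bounded factors, $|u_{j\to i}|\lesssim V_j/\Lmb$. This gives the statements on velocities. Moreover $\dot z_\sB-\dot z_\sT=(1+o(1))V_\sB+u_{\sA\to\sB}-u_{\sA\to\sT}$, and the last two terms have $L^1_t$ norm $\lesssim\gmm_\sA/V_\sA\ll r_\sT$. So for each pair and $m>1$,
\begin{equation}\label{eq_int}
\int D_{ij}^{-m}dt\lesssim\frac{\max(r_i,r_j)^{1-m}}{\max(V_i,V_j)}.
\end{equation}
Thus each $\ln I_i$ varies by $O(1/\Lmb)$, and (a) follows by continuity.

(b) The statement on distances follows from the proof of (a). The sum of the impulses and $H$ are conserved up to the errors in \eqref{eq_grp}, which gives \eqref{eq_cons}. Now let $\vartheta=\pm1$, and put
$$s=I_\sT r_\sT^{-d-1},\qquad\kappa=\frac{sI_\sB\gmm_\sA}{V_\sA V_\sB}\asymp\Lmb^{-2}\frac{r_\sB^dr_\sA}{r_\sT^{d+1}}I_\sT.$$
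Since $\kappa\geq K^{-C}I_\sT$, we may omit all terms containing $\delta$, and the values of $U_{ij}$ at $t^\pm$.

First apply \eqref{eq_h} to the pair $\sA,\sB$ with base time $t_0$. In $\{r\leq r_\sT/2\}$, the velocity induced by $\sT$ has gradient $O(s)$. Hence $|b|\lesssim sD_{\sA\sB}$ and $a\lesssim s|t-t_0|\lesssim sD_{\sA\sB}/V_\sA$. So $h$ varies by at most a constant times $sI_\sA I_\sB\int D_{\sA\sB}^{-d}dt\lesssim V_\sB\kappa$. The impulse $P_{\sA\sB}(t)$ exchanged by this pair since $t^-$ therefore satisfies
\begin{equation}\label{eq_PAB}
|P_{\sA\sB}(t)|\lesssim\big(I_\sA I_\sB D_{\sA\sB}^{-d}+V_\sB\kappa\big)/V_\sA.
\end{equation}

Next apply \eqref{eq_h} to $(i,j)=(\sT,\sB)$ with base time $t^-$. Now $b=u_{\sA\to\sT}-u_{\sA\to\sB}$. By \eqref{eq_PAB} and \eqref{eq_int},
$$a\lesssim\frac{I_\sA}{V_\sA D_{\sA\sB}^d}+\frac{V_\sB\kappa}{V_\sA I_\sB}+\frac{I_\sA}{V_\sA r_\sT^d}.$$
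By \eqref{eq_int}, these three terms contribute to $\Delta h$ at most a constant times $V_\sB\kappa$ multiplied by
$$V_\sB/V_\sA,\qquad V_\sT/V_\sA,\qquad(r_\sA/r_\sT)^{d-1},$$
respectively. The contribution of $u_{\sA\to\sT}$ obeys the third bound. Hence
$$\Delta h=-\int u_{\sA\to\sB}\,\rd_z\tilde U\,dt+o(V_\sB\kappa).$$
Since $r_\sB\ll r_\sA$, we have $u_{\sA\to\sB}\asymp I_\sA D_{\sA\sB}^{-d}>0$. Its integral is comparable to $\gmm_\sA/V_\sA$, and all but a fraction $o(1)$ of it comes from $|t-t_0|\leq\sqrt{r_\sA r_\sT}/V_\sA$. At these times $z=(\vartheta+o(1))r_\sT$, so $-\vartheta\,\rd_z\tilde U\asymp sI_\sB$ by \eqref{eq_Gam}. At all times $|\rd_z\tilde U|\lesssim sI_\sB$. We obtain $\vartheta\,\Delta h\asymp V_\sB\kappa$.

On the other hand, $\Delta h=-(1+o(1))V_\sB P(t^+)$. Together with \eqref{eq_PAB}, this gives $\vartheta\,\Delta I_\sB\asymp\kappa$. Eliminating $\Delta I_\sA$ from \eqref{eq_cons}, we find $\Delta I_\sT=-(1+o(1))\Delta I_\sB$, which proves the claim.
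\end{proof}

\subsection{The collision diagram}

We now draw an idealized cascade in the $(t,z)$-plane. Rings move on straight lines, pass through each other without effect, and exchange impulse only at planned triple collisions. We say that two speeds are \emph{distinguishable} if their ratio differs from $1$ by at least $K^{-C}$.

\medskip
\noindent\textbf{Trains.} Put $k=\lceil K^{d-1}\Lmb^2\rceil$ and $\lambda=\ln\Lmb$. Take a tree whose root has level $n$, and in which each node of level $m\geq1$ has three children $\sT,\sA,\sB$ of level $m-1$. Give the nodes distinct positive integers $\iota$, independent of $R$, with $\iota_\sB<\iota_\sA<\iota_\sT$ for siblings. A node stands for a train of $N$ identical rings of circulation $\gmm$, at a radius $\asymp K^m\lambda^\iota$. At a leaf the radius is exactly $\lambda^\iota$.

The root has $N=k^3$ and $N\gmm=\mu^2(3k)^{-n}$. For a node with data $N,\gmm$, the child $\sT$ is the same train at an earlier time. The passage of this \emph{target} train from the child's radius to the parent's radius is called a \emph{lift}. The children $\sA,\sB$ are new trains, the helpers of this lift. They are given by
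$$M_\sA=\begin{cases}k&\text{if }N<k^6,\\k^2&\text{if }N=k^6,\end{cases}\qquad M_\sB=\frac N{M_\sA},\qquad N_\sA=k^2M_\sA,\qquad N_\sB=k^2M_\sB,\qquad N_\sA\gmm_\sA=N_\sB\gmm_\sB=kN\gmm.$$
By induction, every $N$ belongs to $\{k^3,k^4,k^5,k^6\}$. So there are at most $K^C$ rings in all. Also
\begin{equation}\label{eq_ratio}
\gmm_\sB/\gmm=M_\sA/k\geq1,\qquad\gmm_\sA/\gmm_\sB=M_\sB/M_\sA\geq M_\sA.
\end{equation}
Thus the hypotheses on radii and speeds in Lemma \ref{lem_three} hold throughout a lift. The total circulation is $(2k+1)^n\mu^2(3k)^{-n}\leq\mu^2$, and every speed satisfies
\begin{equation}\label{eq_vmin}
V\geq\mu^2R^{-d}/L,\qquad\text{so that}\qquad\rho\leq L^{-10}V\tau_1.
\end{equation}
For two different nodes, the ratio of their radii and the ratio of their speeds are each comparable to some $K^a\Lmb^b\lambda^c$ with $c\neq0$. So both ratios tend to $0$ or $\infty$.

\medskip
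\noindent\textbf{Pulses.} A lift consists of $k^2$ pulses. Each pulse uses fresh helpers $\sA_1,\dots,\sA_{M_\sA}$ and $\sB_1,\dots,\sB_{M_\sB}$. Every $\sA_a$ overtakes every $\sB_b$, and one of the $N$ target rings is present at each crossing. In the pulse, the impulse of each target rises from a common value $I$ to $I+f$, where
$$f\in[f_0,2f_0],\qquad f_0=k^{-2}\gmm\,(K^m\lambda^\iota)^{d-1},$$
and $m,\iota$ refer to the parent. The $k^2$ values of $f$ determine the exact radius of the parent, so we choose them working from the leaves to the root. Since $d\geq3$, we have $k^2\geq K^{d+1}\Lmb^4$. If $r$ is the current radius of the targets, this and \eqref{eq_ratio} give
\begin{equation}\label{eq_f}
f/I\ll\Lmb^{-2}(r_\sB/r)^{d+1},\qquad M_\sA f/I_\sB\leq\lambda^{O(1)}\Lmb^{-2}.
\end{equation}
At a collision, the impulses $(\alpha,\beta)$ of the two helpers become $(\alpha+\varphi,\beta-f-\varphi)$, where $\varphi$ is the small solution of
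\begin{equation}\label{eq_rule}
E_\sA(\alpha+\varphi)+E_\sB(\beta-f-\varphi)+E_\sT(I+f)=E_\sA(\alpha)+E_\sB(\beta)+E_\sT(I).
\end{equation}
The mean value theorem and implicit differentiation give
\begin{equation}\label{eq_phi}
\alpha\,\rd_\alpha\varphi\ \asymp\ -\beta\,\rd_\beta\varphi\ \asymp\ f\,\rd_f\varphi\ \asymp\ \varphi\ \asymp\ fV_\sB/V_\sA>0.
\end{equation}
Let $\sB_b$ come in along $z=V_\sB(t+b\tau_1)$. Let $\sA_a$ come in with speed $V_\sA$ so as to meet $\sB_1$ at time $4aM_\sB\tau_1$. Between collisions, each helper moves with the speed \eqref{eq_V}.

\begin{lem}\label{lem_pulse}
(a) The impulse of each helper has total relative variation $o(1)$. The outgoing speed of $\sA_a$ decreases with $a$, and that of $\sB_b$ increases with $b$. These speeds are distinguishable from each other and from the incoming speeds. Each is monotone in $f$, with $|f\rd_f\ln V|\geq K^{-C}$.

\noindent(b) The collisions occur in the lexicographic order of $(a,b)$, within time $K^C\tau_1$. Consecutive collisions satisfy $\Delta t\geq K^{-C}\tau_1$ and $\Delta z\gtrsim V_\sB(\tau_1+\Delta t)$. Two helpers of the same train, with speed $V$, are always at distance $\gtrsim V\tau_1$.
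\end{lem}

\begin{proof}
(a) By \eqref{eq_ratio}, \eqref{eq_f} and \eqref{eq_phi},
\begin{equation}\label{eq_small}
f/I_\sB\ll1/M_\sA,\qquad M_\sA\varphi/I_\sB\ll1/M_\sA,\qquad M_\sB\varphi/I_\sA\ll1.
\end{equation}
This bounds the variations. By \eqref{eq_phi}, the collision map in the variables $(\alpha,-\beta)$ is increasing in both variables and in $f$, and its diagonal derivatives are at least $1$. Now $\sA_{a+1}$ finds each $\sB_b$ with an impulse smaller by at least $f$ than $\sA_a$ did. By induction on $b$, its own impulse exceeds that of $\sA_a$ by $\gtrsim\varphi f/I_\sB$ after each collision. Similarly, $\sB_{b+1}$ finds each $\sA_a$ with a larger impulse than $\sB_b$ did, and its impulse is below that of $\sB_b$ by $\gtrsim\varphi^2/I_\sA$ after each collision. The same monotonicity gives the dependence on $f$.

(b) We use induction on $a$. By \eqref{eq_small}, the speeds of the $\sB_b$ at any one time differ by $o(V_\sB/M_\sA)$. So the length of their block remains $(1+o(1))M_\sB V_\sB\tau_1$ during the pulse. While $\sA_a$ travels from $\sB_b$ to $\sB_{b+1}$, the gap between these two changes by a factor $1+o(1/M_\sA)$. At other times it does not decrease, by the proof of (a). So all gaps are at least $V_\sB\tau_1/2$. Each $\sA_a$ crosses the block in time $o(M_\sB\tau_1)$, and the block advances by about four times its length before $\sA_{a+1}$ arrives. The assertions follow.
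\end{proof}

By (a), we can choose $f$ for one pulse after another so that all outgoing speeds of the helpers in a lift are pairwise distinguishable. Indeed, each choice must avoid at most $K^C$ intervals, and we can make their total length smaller than $f_0$.

\medskip
\noindent\textbf{Placing the pulses and the lifts.} Three lines are called \emph{$\tau$-generic} if their three crossing times do not lie in an interval of length $K^{-C}\tau$.

\begin{lem}\label{lem_gen}
Consider a line $\ell_0$ of speed $v_0$, at most $K^C$ old lines, possibly including $\ell_0$, and at most $K^C$ new speeds. Suppose that all these speeds are pairwise distinguishable and at most $K^Cv_0$. Draw lines with the new speeds through the point of $\ell_0$ at time $t_*$. In any interval of length $\tau$, we can choose $t_*$ so that every triple containing a new line and an old line other than $\ell_0$ is $\tau$-generic.
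\end{lem}

\begin{proof}
A new line of speed $V$ crosses an old line of speed $V'$ at a time $t_\times$ which is affine in $t_*$. The slopes of $t_\times$ and $t_\times-t_*$ are $\frac{V-v_0}{V-V'}$ and $\frac{V'-v_0}{V-V'}$. Both are at least $K^{-C}$ in absolute value. It suffices to keep $t_\times$ away from $t_*$ and from the crossing times of the old lines. This excludes at most $K^C$ short intervals.
\end{proof}

For each lift, draw a broken line $Z(t)$ whose slopes are the successive speeds of the targets. Its corners occur at times $s_1<\dots<s_{k^2}$ with $s_{j+1}-s_j\in[\tau_2,2\tau_2]$. Translate the origin of the $j$-th pulse to the $j$-th corner. To each helper of this pulse, attach the \emph{local line} through this corner with its outgoing speed. By Lemma \ref{lem_gen}, we can choose the $s_j$ successively so that any three local lines, not all from one pulse, are $\tau_2$-generic.

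Next we draw the \emph{global lines}, starting from one line with the speed of the root. Among the untreated nodes of positive level whose line has been drawn, take the slowest. If its level is $m$, choose a point on its line at a time in $[2m\tau_3,(2m+1)\tau_3]$, and translate the first corner of its lift to that point. Through the point, draw a line for each of the three children, and a line for each helper with its outgoing speed.

New lines are faster than the parent, by a factor at most $K^C$. Since we always treat the slowest node, no line drawn so far is more than $K^C$ times as fast as the current parent. So Lemma \ref{lem_gen} applies at each step. We can thus arrange that any three global lines are $\tau_3$-generic, unless they all belong to one lift; here the parent's line counts as belonging to the lift. Finally, shift the picture backward by at most $\tau_3$, so that no two global lines cross within time $K^{-C}\tau_3$ of $t=0$. All collisions then occur in $(\tau_3/2,T_R)$.

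\medskip
\noindent\textbf{Reference paths.} Number the rings of each train from back to front. In each pulse where the train is the target, its $i$-th ring takes the $i$-th collision. When the train serves as a helper, its $i$-th ring takes the role of the $i$-th incoming line, counted from the back. Let $\bar I_i(t)$ and $\bar V_i(t)$ be the resulting piecewise constant impulse and speed. Let $\bar z_i(t)$ be the broken line through the collisions of the ring, continued with slope $\bar V_i$ before the first and after the last one.

A \emph{flight} is a segment of $\bar z_i$ that starts at time $0$, or at a collision in which the ring is the target, and ends at its next collision. A flight between pulses lasts at least $\tau_2/2$, and a pulse lasts at most $K^C\tau_1$. Any other flight lasts at least $\tau_3/2$, and a lift lasts at most $K^C\tau_2$. Hence
\begin{equation}\label{eq_slope}
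\dot{\bar z}_i=(1+O(K^CL^{-10}))\bar V_i\ \text{ on flights},\qquad\dot{\bar z}_i=\bar V_i\ \text{ elsewhere}.
\end{equation}
A helper is \emph{spent} after the time $t_i$ of its last collision. For the rings of the root, set $t_i=\infty$. Put
$$W_i(t)=L^{-1}\bar V_i(t)\big(\tau_1+(t-t_i)_+\big),$$
and call two rings \emph{close} at time $t$ if $|\bar z_i-\bar z_j|\leq W_i+W_j$.

\begin{lem}\label{lem_geo}
No two rings are close at $t=0$. For $0\leq t\leq2T_R$, the following hold.

\noindent(a) Two close rings of the same train are both spent. For two close rings of different trains, the ratios of the reference radii and of the reference speeds tend to $0$ or $\infty$.

\noindent(b) Three pairwise close rings are the participants of one planned collision.
\end{lem}

\begin{proof}
\textbf{Step 1. Three zones near a lift.} Let $t$ be within $\tau_3/4$ of a lift. By \eqref{eq_slope}, a target and a helper of the $j$-th pulse satisfy, respectively,
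$$|\bar z_i-Z|\leq K^C\bar V_i\big(\tau_1+L^{-10}\min_l|t-s_l|\big),\qquad\bar z_i-Z=(1+o(1))\bar V_i\,(t-s_j)+O(K^C\bar V_i\tau_1).$$
Call the $j$-th pulse active if $|t-s_j|\leq K^C\tau_1$, with a sufficiently large $C$. At most one pulse is active. The rings of the three trains fall into three zones: helpers of future pulses, which are behind $Z$; the targets together with the active pulse; and helpers of past pulses, which are ahead of $Z$. The two estimates show that rings in different zones are not close.

\textbf{Step 2. Rings of one train.} Take two consecutive rings of a train. Whenever one of them collides as a target, their gap is $\gtrsim V_\sB\tau_1$, by Lemma \ref{lem_pulse}(b) and $V_\sT\ll V_\sB$. When the first of them begins to collide as a helper, the gap is $\gtrsim\bar V_i\tau_1$. The gap is affine between these times, so it is $\gtrsim\bar V_i\tau_1$ up to then. For the root this covers all times. Two rings of one train in the same pulse are never close, because by Lemma \ref{lem_pulse} they keep a distance $\gtrsim\bar V_i\tau_1$ and finally separate at a rate at least $K^{-C}\bar V_i$. With Step 1, this shows that two close rings of one train are spent and come from different pulses.

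\textbf{Step 3. Reduction to one lift.} Assign to a spent ring its outgoing global line, and to any other ring the line of its current node. A target changes its node at the first corner of the lift. Each ring is within $K^CL^{-10}\bar V_i\tau_3$ of its line. By Step 2, close rings have different lines. These lines must then cross within time $K^C\tau_3/L$ of $t$. In particular, no rings are close at $t=0$.

While a lift is in progress, its targets are near all the lines of that lift. By genericity, they are not close to any ring outside its three trains. Every ring that is not being lifted has the radius and speed of its node, up to factors $1+o(1)$. This proves (a). Genericity also shows that three pairwise close rings belong to the trains of one lift, and that $t$ is within $K^C\tau_3/L$ of that lift.

\textbf{Step 4. Triples within a lift.} By Step 1, the three rings are in one zone. They cannot be in the rear zone, since two of them would belong to one train. In the middle zone they must be some $\sA_a$, some $\sB_b$ and a target. Then $t$ is within $K^C\tau_1/L$ of the collision $(a,b)$, and by Step 2 the target is the one assigned to this collision.

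In the front zone, each ring is within $K^C\bar V_i\tau_1$ of its local line. So the crossing times $t_\times$ of the three local lines satisfy $|t-t_\times|\leq K^C(\tau_1+(t-s_1)/L)$. Since $|t_\times-s_1|\leq K^C\tau_2$, this gives $|t-t_\times|\leq K^C\tau_2/L$. By genericity, the three rings come from one pulse. Two of them belong to one train, which contradicts Step 2.
\end{proof}

\section{Proof of the main result}\label{sec_pf}

\subsection{Proof of Proposition \ref{prop_main}}

We first allow artificial axial translations of the rings, and then choose parameters for which all of them vanish.

\medskip
\noindent\textbf{Step 1. Parameters.} To a collision $e$ at time $t_e$, attach the \emph{window} $[t_e^-,t_e^+]$, where $t_e^\pm=t_e\pm L^{-6}\tau_1$. The windows of any one ring are disjoint. We introduce two parameters $x_e,\theta_e\in[-1,1]$ for each collision, and one parameter $q\in[-1,1]$ for each flight. For a flight of ring $i$ with slope $c$ and duration $\Delta t$, define an impulse $I(q)$ by
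$$V_i(I(q))=c\,(1+qL^{-3}\tau_1/\Delta t).$$
By \eqref{eq_slope}, $I(q)=(1+O(K^CL^{-10}))\bar I_i$. We treat the last segment of a root ring as a flight with $q=0$ fixed and no condition at its end.

We start from the patches of Proposition \ref{prop_thin}, with positions $\bar z_i(0)$ and with the impulses $I(q)$ of the first flights. We solve \eqref{eq_tr}, except for the following operation. When a flight of ring $i$ ends at the collision $e$, we translate $\xi_i$ in $z$ at time $t_e^-$, so that afterwards
$$z_i=\bar z_i+x_eL^{-4}\bar V_i\tau_1\quad\text{if $i$ is the target},\qquad z_i=\bar z_i\quad\text{if $i$ is a helper}.$$
By Lemma \ref{lem_wp}, this evolution exists for all parameters, even if patches overlap. The barycenters depend continuously on the parameters.

\medskip
\noindent\textbf{Step 2. A fixed point.} To each parameter we attach a continuous function $\Phi$ on the cube of parameters.
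\begin{itemize}
\item For $q$, it is the position $z_i$ just before the translation ending the flight, minus the position just after it.
\item For $x_e$, it is $\vartheta_e-\theta_e$, where $\vartheta_e$ is the phase defined in Lemma \ref{lem_three}. The phase is well defined and continuous on the closed set of parameters for which $z_\sA-z_\sB$ has slope at least $\bar V_\sA/2$ throughout the window and vanishes somewhere in it. We extend it to the cube by Tietze's theorem.
\item For $\theta_e$, it is $I(q)-I_\sT(t_e^+)$, where $q$ belongs to the flight which starts at $e$.
\end{itemize}
By Brouwer's theorem, the map $y\mapsto y-\Phi(y)$, followed by the projection onto the cube, has a fixed point. We use these parameters from now on. For each coordinate $y$ and its function $\Phi$,
\begin{equation}\label{eq_alt}
\text{either}\quad\Phi=0,\qquad\text{or}\quad y=\pm1\ \text{ and }\ y\,\Phi<0.
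\end{equation}
We will exclude the second alternative in chronological order.

\medskip
\noindent\textbf{Step 3. The bootstrap assumptions.} Consider the maximal time interval in $[0,2T_R]$, starting at $0$, on which no non-zero translation has occurred and
\begin{equation}\label{eq_boot}
X\text{ is admissible},\qquad\int_0^t\sigma\leq L,\qquad\frac12\leq\frac{I_i}{\bar I_i}\leq2,\qquad|z_i-\bar z_i|\leq\frac{W_i}L.
\end{equation}
On this interval we have a true Euler solution, and Proposition \ref{prop_thin} applies. The total impulse is conserved and is at most $\Lmb\mu^2$. So the rings at axial distance at least $\rho$ from ring $i$ contribute to $\int|\dot I_i|/I_i\,dt$ and to $\dot z_i$ at most a constant times
$$\Lmb\mu^2\rho^{-d-1}T_R\lesssim\Lmb L^{-59}\qquad\text{and}\qquad\Lmb\mu^2\rho^{-d}\lesssim\Lmb L^{-89}V_i,$$
by \eqref{eq_par} and \eqref{eq_vmin}. Together with \eqref{eq_ode}, this shows that \eqref{eq_grp} holds for any group of at most three rings while it is at axial distance at least $\rho$ from the others.

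By \eqref{eq_vmin} and \eqref{eq_boot}, rings within axial distance $3\rho$ are close. During a window, any further ring within $3\rho$ of one participant would be close to all three. This contradicts Lemma \ref{lem_geo}(b), because two collisions share at most one ring. So the participants form an isolated group throughout their window.

\medskip
\noindent\textbf{Step 4. Improved estimates.} By a \emph{passage} we mean a maximal time interval, outside the windows of two rings, on which they are within axial distance $\rho$. We prove the following by induction over the successive endpoints of windows and passages. The impulse bounds are claimed outside the windows and passages of the ring, and the position bounds outside its windows.
\begin{itemize}
\item[(F)] On a flight starting at time $t'$, we have $I_i=(1+O(K^C\delta))I(q)$ and
$$z_i-\bar z_i=qL^{-3}c\tau_1\frac{t-t'}{\Delta t}+O(L^{-5}c\tau_1).$$
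\item[(H)] For a helper, from the opening of its first window on,
$$|I_i/\bar I_i-1|\leq L^{-8},\qquad|z_i-\bar z_i|\leq L^{-7}\bar V_i\big(\tau_1+(t-t_i)_+\big).$$
\end{itemize}

\emph{Passages.} Suppose that three rings are pairwise within $3\rho$ outside their windows. By Lemma \ref{lem_geo}(b), they are the participants of a collision $e$, and its two helpers are within $3\rho$ of each other at a time outside the window of $e$. If both helpers already satisfy (H), this is impossible, since their reference paths are $\gtrsim\bar V_\sA|t-t_e|$ apart. One of them may, however, still be on its last flight, where (F) is not accurate enough. To cover this case, we refine the schedule of Step 1 as follows.

\smallskip
\noindent\emph{The translation ending the last flight of a helper is performed at time $t_e-L^{-2}\tau_1$, where $e$ is its first collision as a helper, instead of at $t_e^-$. The estimate (H) is claimed from that time on.}
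\smallskip

\noindent This changes nothing in Steps 1--3. By (F) and (H), the helpers of $e$ can be within $3\rho$ only for $|t-t_e|\lesssim L^{-3}\tau_1$. By then both satisfy (H), so $t$ lies in the window. Hence no three rings are pairwise within $3\rho$ outside windows.

It follows that the two rings in a passage form an isolated group. Also, two rings at axial distance between $\rho$ and $2\rho$, and not in a common window, are each isolated. By Lemma \ref{lem_geo}(a), and by (H) if they are of one train, they satisfy condition (i) or (ii) of Lemma \ref{lem_two}. So a passage can start only with the faster ring behind, and Lemma \ref{lem_two} applies. Afterwards the faster ring is in front, and the pair cannot meet again until one of the two has had a collision. Thus there are at most $K^C$ passages. Each changes the impulses by a relative amount at most $K^C\delta$, shifts the positions by at most $K^C\rho$, and adds at most $K^C$ to $\int\sigma$. Since $K^C\rho\leq L^{-9}\bar V_i\tau_1$ and $K^C\delta T_R\leq L^{-29}\tau_1$, estimate (F) holds on a whole flight once it holds at its beginning.

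\emph{The end of a flight.} If $q=\pm1$, then (F) gives $\pm(z_i-\bar z_i)\geq\frac12L^{-3}c\tau_1$ just before the translation. Just after it, $|z_i-\bar z_i|\leq2L^{-4}c\tau_1$. So $q\,\Phi>0$. By \eqref{eq_alt}, we have $\Phi=0$ in all cases, and the translation is zero.

\emph{A window.} By (H), $z_\sB-z_\sA=(1+o(1))\bar V_\sA L^{-6}\tau_1$ at time $t_e^-$. By Lemma \ref{lem_three}(a), the helpers cross at a time $t_0=t_e+o(L^{-6}\tau_1)$, so $\vartheta_e$ is the true phase. During the window, each participant moves by at most $K^CL^{-6}\bar V_\sT\tau_1$. If $x_e=\pm1$, then at time $t_0$
$$\pm(z_\sT-z_\sB)\geq\tfrac12L^{-4}\bar V_\sT\tau_1\gg r_\sT,$$
and so $x_e(\vartheta_e-\theta_e)>0$. By \eqref{eq_alt}, $\vartheta_e=\theta_e\in[-1,1]$.

Lemma \ref{lem_three}(b) now applies. In particular, no passage is in progress among the participants at $t_e^\pm$. If $q$ belongs to the next flight of the target, then $I(q)-I_\sT(t_e^-)=(1+o(1))f$. If $\theta_e=1$, the target loses impulse. If $\theta_e=-1$, it gains more than $2f$, by \eqref{eq_f}. In both cases $\theta_e\Phi>0$. By \eqref{eq_alt}, $I_\sT(t_e^+)=I(q)$. The target was within $r_\sT$ of $\sB$ at time $t_0$, so $|z_\sT-\bar z_\sT|\leq L^{-5}\bar V_\sT\tau_1$ at $t_e^+$. Thus (F) holds at the beginning of the next flight.

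\emph{The estimate (H).} The impulses of the target before and after the window have relative errors $O(K^CL^{-10})$. Compare \eqref{eq_cons} with the rule \eqref{eq_rule}, and use \eqref{eq_phi}. The collision adds at most
$$K^CL^{-10}\bar I_i+O(L^{-8})|\Delta\bar I_i|$$
to $|I_i-\bar I_i|$ for each helper. Its initial relative error is $O(K^CL^{-10})$, and $\sum|\Delta\bar I_i|\ll\bar I_i$ by Lemma \ref{lem_pulse}(a). So its relative error remains $o(L^{-8})$.

Within the window, the participants are isolated from each other except for $|t-t_0|\leq2\rho/V_\sB$. Hence $|t_0-t_e|\lesssim L^{-7}\tau_1$. A helper changes its speed near $t_0$ instead of at $t_e$, and this adds at most $O(L^{-7})\tau_1|\Delta\bar V_i|+K^C\rho$ to its position error. These terms sum to $o(L^{-7})\bar V_i\tau_1$. Apart from passages, its velocity error at other times is $O(L^{-8})\bar V_i$, and it becomes spent within time $K^C\tau_1$. This proves (H) and completes the induction.

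\medskip
\noindent\textbf{Step 5. Conclusion.} Estimates (F) and (H), with Lemmas \ref{lem_two} and \ref{lem_three}(a) during passages and windows, strictly improve every condition in \eqref{eq_boot}. In particular $\int\sigma\leq K^C$. Every translation reached is zero. So the maximal interval is $[0,2T_R]$, and the evolution is a true solution on it.

The initial radii are $\lambda^{O(1)}\ll\Lmb$. For $t\in[T_R,2T_R]$, the rings of the root have radius $\asymp K^n\lambda^\iota\gg R$. By Proposition \ref{prop_thin}, so do all their particles. \qed

\subsection{Proof of Theorems \ref{thm_1} and \ref{thm_2}}

\begin{proof}[Proof of Theorem \ref{thm_1}]
Let $\xi$ be the solution from Proposition \ref{prop_main}. Then $\xi(\Lmb^{2-d}t,\Lmb r,\Lmb z)$ also solves \eqref{eq_tr}. Its datum is a compact patch in $\{0<r\leq1/2\}$, whose $L^1$ norm and impulse are $O(\mu^2)$. An interior particle of this patch lies in $\{r\geq R/\Lmb\}$ for $t\in[T,2T]$, where
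$$T=\Lmb^{d-2}T_R=(2n+2)(\ln R)^{d-2}R^{\,d+1+181C_1/n}.$$
For fixed $n$, every large $T$ has this form.

Mollify the datum in $(r,z)$. By Lemma \ref{lem_wp}, a fine enough mollification gives $\omg_0\in\mathcal D$ and a particle with $\xi=1$ which lies in $\{r\geq R/(2\Lmb)\}$ for $t\in[T,2T]$. At these times,
$$S(t)\geq\frac R{2\Lmb},\qquad\nrm{\omg(t)}_{L^\infty}\geq\Big(\frac R{2\Lmb}\Big)^{d-2}.$$
Since $C_1$ depends only on $d$, the lower bounds follow by taking $n$ large in terms of $\varepsilon$. The matching upper bounds are \eqref{eq_Lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
Apply the preceding construction with $T=2^j$, and let $n=n_j\to\infty$ slowly. For $j\geq j_0$, we get smooth compactly supported data $\xi^j_0$ with $\nrm{\xi_0^j}_{L^1}\leq j^{-2}$. Each has a marked particle with $\xi_0^j=1$, whose radius is at least $2^{j(1/(d+1)-o(1))}$ for $t\in[2^j,2^{j+1}]$.

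We add axial translates of these data one at a time, with disjoint and locally finite supports. We apply Lemma \ref{lem_wp} both in the fixed frame and in the frame of the new piece. If the $j$-th piece is placed far enough away, then on $[0,2^{j+1}]$ it changes the paths of the earlier marked particles by at most $2^{-j}$. Likewise, the path of its own marked particle is within $2^{-j}$ of the path in the isolated solution.

Let $\xi_0$ be the sum of all the pieces. By Lemma \ref{lem_wp} again, the radius of the $j$-th marked particle differs from its isolated value by at most $1$ on $[2^j,2^{j+1}]$. This gives the lower bounds for both limits. The upper bounds follow from \eqref{eq_Lim}.
\end{proof}

\end{document}
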